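\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\re}{Re}

\title{The density of product-free sets in the free group under arbitrary measures}
\author{Claude}
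\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set is product-free if it contains no solution to $xy=z$. An argument of Erd\H{o}s shows that, however the non-empty words of a free semigroup are weighted, some product-free set carries a third of the weight.

We prove that in the free group no positive proportion can be guaranteed. For every $\eps>0$ there is a finitely supported probability measure on its non-identity elements that gives every product-free set measure at most $\eps$. It follows that a finitely generated linear group satisfies the weighted form of Erd\H{o}s's theorem, with some positive constant, if and only if it is virtually solvable. We also obtain finite subsets of $\SL_3(\Z)$ whose product-free subsets all have arbitrarily small density, which gives a negative answer to a question of Stonestrom.
\end{abstract}

\section{Introduction}

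Call a subset of a (semi)group \emph{product-free} if it contains no $x,y,z$ with $xy=z$. Erd\H{o}s~\cite{Erdos} proved that any $n$ non-zero integers include at least $n/3$ that form a sum-free set, and Eberhard, Green, and Manners~\cite{EGM} showed that the constant is optimal. Alon and Kleitman~\cite{AK} extended Erd\H{o}s's theorem to all abelian groups, with constant $2/7$. A basic problem is to decide how much non-commutativity such a theorem can tolerate. Babai and S\'os~\cite{BS} raised this for finite groups, where Gowers~\cite{Gowers} showed that quasirandomness forces all product-free sets to be sparse.

Free groups are very far from quasirandom: each of their non-trivial subgroups maps onto $\Z$. They have been studied with the measure that gives equal weight to every length and is uniform on the words of each length. Leader, Letzter, Narayanan, and Walters~\cite{LLNW} showed that the greatest density of a product-free set is then $1/2$ in the free semigroup, and Ortega, Ru\'e, and Serra~\cite{ORS} did the same for the free group. Illingworth, Michel, and Scott extended this to \emph{$k$-product-free} sets, those containing no solution to $x_1\cdots x_k=z$.

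\begin{theorem}[\cite{IMS}]\label{thm:IMS}
In the free semigroup or free group on a finite alphabet, the greatest upper Banach density of a $k$-product-free set is $1/\min\{\ell\ge1:\ell\nmid k-1\}$.
\end{theorem}

These results concern one particular measure, whereas Erd\H{o}s's argument works for every measure. For a (semi)group $G$, define
\[
\pf(G)=\inf_\nu\ \max\{\nu(S):S\subset G\text{ is product-free}\},
\]
where $\nu$ ranges over the finitely supported probability measures on the non-identity elements of $G$. Equivalently, $\pf(G)$ is the largest constant such that every sequence of $n$ non-identity elements has a product-free subsequence of length at least $\pf(G)n$.

A free semigroup has $\pf=1/3$: apply Erd\H{o}s's argument to the lengths of the words for the lower bound, and use~\cite{EGM} for the upper bound. Abelian groups have $\pf\ge1/4$ (see~\cite[Appendix~A]{Stonestrom}). Theorem~\ref{thm:IMS} suggests that the free group $F_2$ of rank two should behave like the free semigroup. Our main theorem shows that it does not.

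\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a finitely supported probability measure $\nu$ on $F_2\setminus\{1\}$ such that $\nu(S)\le\eps$ for every product-free $S\subset F_2$. Consequently, $\pf(G)=0$ for every group $G$ with a non-abelian free subgroup.
\end{theorem}

The same measure controls $k$-product-free sets and has a strong recurrence property.

\begin{theorem}\label{thm:k}
Let $\eps$ and $\nu$ be as in Theorem~\ref{thm:main} and let $k\ge2$.
\begin{enumerate}
\item[(a)] Every $k$-product-free $S\subset F_2$ has $\nu(S)\le(k-1)\eps$.
\item[(b)] For every $k$-colouring of $F_2$, the set of $g$ for which some $x$ has the same colour as $xg$ has measure at least $1-k\eps$.
\end{enumerate}
\end{theorem}

Combined with the Tits alternative, Theorem~\ref{thm:main} determines exactly which finitely generated linear groups satisfy the weighted form of Erd\H{o}s's theorem.

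\begin{theorem}\label{thm:tits}
A finitely generated linear group $G$ has $\pf(G)>0$ if and only if it is virtually solvable.
\end{theorem}

Finally, we turn to unweighted sets. Stonestrom~\cite{Stonestrom} proved that subsets of $\mathrm{GL}_n(\mathbb C)$ with bounded doubling have dense product-free subsets, and asked whether the doubling hypothesis can be dropped~\cite[Question~3.5]{Stonestrom}. Our measures show that it cannot, even for integer matrices.

\begin{theorem}\label{thm:sl3}
For every $\eps>0$ there is a non-empty finite set $A\subset\SL_3(\Z)\setminus\{1\}$ with no product-free subset larger than $\eps|A|$.
\end{theorem}

We do not know whether the measure in Theorem~\ref{thm:main} can itself be taken uniform, and our proof gives no bound on its support.

The proof of Theorem~\ref{thm:main} is a density increment argument. Section~\ref{sec:tripods} restates the problem in a free semigroup with an involution. In Section~\ref{sec:limit} we take a counterexample that admits no increment and pass to a limit. In Section~\ref{sec:bundles} we extract from the limit finitely many functions from words to unitary matrices. The main step is Section~\ref{sec:local}, where we show that enough of these functions are multiplicative even on highly atypical words. Section~\ref{sec:laws} finds words on which they are nearly constant, and Section~\ref{sec:proof} derives an increment. We deduce Theorems~\ref{thm:k}--\ref{thm:sl3} in Section~\ref{sec:apps} and give open problems in Section~\ref{sec:open}.

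\section{Tripods}\label{sec:tripods}

Until Section~\ref{sec:apps}, a \emph{word} is a finite string of the letters $L$ and $R$. Its \emph{height} $\hgt(x)$ is the number of $L$s minus the number of $R$s. The word $x^\dagger$ is obtained by reversing $x$ and exchanging $L$ with $R$. One should picture $x$ as the sequence of turns along a path in the planar trivalent tree, so that $x^\dagger$ is the same path walked backwards.

Let $\Lambda$ be the set of words of height $3$. For $r\ge3$, let $\Lambda_r$ consist of those of length at most $r$. Let $\Lambda^*$ consist of the words in $\Lambda$ of the form $u^\dagger RmRu$. (This subset matters only for Theorem~\ref{thm:sl3}.)

\begin{definition}[tripod]
A \emph{tripod} is a triple $(aLb,\ aRc,\ b^\dagger Lc)$ of words in $\Lambda$. A set $T\subset\Lambda$ is \emph{tripod-free} if no tripod has all three entries in $T$.
\end{definition}

\begin{theorem}\label{thm:tripod}
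For every $\eps>0$ there is a finitely supported probability measure on $\Lambda^*$ giving every tripod-free set measure at most $\eps$.
\end{theorem}

This implies Theorem~\ref{thm:main} by the following lemma.

\begin{lemma}\label{lem:embed}
There is an injection $\iota\colon\Lambda\to F_2\setminus\{1\}$ such that $\iota(x)\iota(t)=\iota(x')$ for every tripod $(x,x',t)$. Moreover, distinct elements of $\iota(\Lambda^*)$ do not commute.
\end{lemma}

\begin{proof}
In the modular group $\langle\sigma,\rho\mid\sigma^2=\rho^3=1\rangle$ put $L=\sigma\rho$ and $R=\sigma\rho^{-1}$. Distinct words give distinct elements, and $x^{-1}=\sigma x^\dagger\sigma$. The abelianisation is $\Z/6\Z$, with $\sigma\mapsto3$ and $x\mapsto\hgt(x)$, and its kernel is $F_2$. So $\iota(x)=\sigma x$ maps $\Lambda$ injectively into $F_2\setminus\{1\}$. Since $L^{-1}R=\rho=\sigma L\sigma\cdot\sigma$ after conjugating $\sigma R\sigma R$, or more directly $R\sigma R=L$, we have
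\[
(aLb)^{-1}(aRc)=\sigma b^\dagger R\sigma Rc=\sigma b^\dagger Lc,
\]
which is the required identity.

Each element of infinite order is conjugate to a non-empty word, unique up to cyclic rotation. The height $\chi(g)$ of this word satisfies $\chi(g^k)=k\chi(g)$ for all $k\ne0$. If $u^\dagger RmRu\in\Lambda^*$, then its image is conjugate to $mR\sigma R=mL$, so $\chi=6$ on $\iota(\Lambda^*)$. Commuting elements of $F_2$ are powers of one element, so two commuting elements of $\iota(\Lambda^*)$ are equal.
\end{proof}

A \emph{morphism} is a map $\Lambda\to\Lambda$ that sends tripods to tripods and $\Lambda^*$ into $\Lambda^*$. If $(x,x',t)$ is a tripod and $\hgt(yu)=0$, then
\begin{equation}\label{eq:translate}
(yxu,\ yx'u,\ u^\dagger tu)\text{ is a tripod.}
\end{equation}
In particular, $x\mapsto u^\dagger xu$ is a morphism. Further morphisms come from inserting words between letters. Given words $(e_h)_{h\in\Z}$ with $e_{h+3}=e_h^\dagger$, the associated \emph{substitution} is
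\[
\varphi(s_1\cdots s_k)=e_0s_1e_{h_1}s_2e_{h_2}\cdots s_ke_{h_k},\qquad h_j=\hgt(s_1\cdots s_j).
\]

\begin{observation}\label{obs:subst}
A substitution is a morphism if every $e_h$ has height zero. It is also a morphism, denoted $\varphi_p$, if $e_h=p$ for even $h$ and $e_h=p^\dagger$ for odd $h$.
\end{observation}

\begin{proof}
In both cases $\varphi$ preserves $\Lambda$; in the second this is because words in $\Lambda$ have odd length. Let $\varphi^h$ be the substitution with all indices increased by $h$. Then $\varphi^h(x)^\dagger=\varphi^{h+\hgt(x)+3}(x^\dagger)$, which is $\varphi(x^\dagger)$ when $h+\hgt(x)=3$. Applying this to $u$ shows that $\Lambda^*$ is preserved. Applying it to $b$ shows that the tripod with legs $a,b,c$ goes to the one with legs $\varphi(a),\varphi^{h+1}(b),\varphi^{h-1}(c)$, where $h=\hgt(a)$.
\end{proof}

\section{An extremal counterexample and its limit}\label{sec:limit}

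We will study a long random word from a cut near its middle. In the following definition, $y$ is the part to the left of the cut, $\xi$ is the part to the right, and $w$ records the height at the cut. Identities between measurable functions are always meant almost everywhere, and $s$ always denotes a letter.

\begin{definition}[system]
A \emph{system} consists of the following.
\begin{itemize}
\item A standard probability space $\Omega$ with an invertible measure-preserving map, written $w\mapsto w+1$.
\item Measurable families of standard probability spaces $X_w$ and $Y_w$, with maps $\xi\mapsto s\xi$ from $X_{w+\hgt(s)}$ to $X_w$ and $y\mapsto ys$ from $Y_{w-\hgt(s)}$ to $Y_w$. These identify $X_w$ with the disjoint union of $X_{w+1}$ and $X_{w-1}$, each given weight $1/2$, and likewise for $Y_w$. We put $X_w^\dagger=\{\xi^\dagger:\xi\in X_{w+3}\}$ and $\xi^\dagger s=(s^\dagger\xi)^\dagger$.
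\item Measurable functions $v\colon Y_w\times X_w\to[-1,1]$ and $\theta\colon X^\dagger_w\times X_w\to[0,1]$ with $v(ys,\xi)=v(y,s\xi)$ and $\theta(\xi^\dagger s,\eta)=\theta(\xi^\dagger,s\eta)$.
\end{itemize}
A system is \emph{good} if $\Omega$ is ergodic, $\theta$ has mean $\tau>0$, and there is a constant $\delta>0$ such that
\begin{gather}
\int v(y,\xi)\,dy=0,\label{eq:mean}\\
\bigl(v(y,L\xi)+\delta\bigr)\bigl(v(y,R\eta)+\delta\bigr)\,\theta(\xi^\dagger,L\eta)=0,\label{eq:free}
\end{gather}
where in \eqref{eq:free} we have $y\in Y_w$, $\xi\in X_{w+1}$, and $\eta\in X_{w-1}$.
\end{definition}

The \emph{gain} of a morphism $\varphi$ at radius $r$ is
\[
\Gamma(\varphi,r)=\int_\Omega\int_{X_{w+3}}\min_\lambda\int_{Y_w}\Bigl|\sum_{x\in\Lambda_r}\lambda(x)\,v(y,\varphi(x)\xi)\Bigr|^2dy\,d\xi\,dw,
\]
where $\lambda$ ranges over probability measures on $\Lambda_r$. The ergodic decomposition of $\Omega$ splits a system into ergodic systems, and its gain is the average of theirs.

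\begin{proposition}\label{prop:limit}
Suppose Theorem~\ref{thm:tripod} is false. Then there are a system and numbers $\eps_r\to0$ such that $\Gamma(\varphi,r)\le\eps_r$ for all $\varphi$ and $r$, and the good ergodic components have positive measure.
\end{proposition}

\begin{proof}
Suppose the theorem fails for $\eps$. Let $\mathcal P$ be the set of laws of random tripod-free sets $T$ with $\mathbb P(x\in T)\ge\eps$ for all $x\in\Lambda^*$. By the minimax theorem on finite subsets of $\Lambda^*$ and compactness, $\mathcal P$ is non-empty. It is compact, and is preserved by $T\mapsto\varphi^{-1}(T)$ for each morphism $\varphi$.

Call $I\subset\Lambda$ \emph{$T$-independent} if no tripod $(x,x',t)$ has $x,x'\in I$ and $t\in T$. Define
\[
\delta_r(T)=\min_\lambda\max\{\lambda(I):I\subset\Lambda_r\text{ is $T$-independent}\}.
\]
This depends only on $T\cap\Lambda_{2r}$ and is non-increasing in $r$. Let $m_r=\max_{\mathcal P}\E\delta_r$, $m_\infty=\lim m_r$, and $\eps_r=m_r-m_\infty$. Give $T$ a law that is a limit point of the maximisers. Then $\E\delta_r(T)\ge m_\infty$ for every $r$.

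\emph{Finite approximations.} Let $n$ be large and $N=20n$. By the minimax theorem and random thinning, there is a random $T$-independent set $I\subset\Lambda_N$ that, given $T$, contains each word with probability exactly $\delta=\delta_N(T)$. Generate $I$ from $T$ and an independent finite random seed.

Let $w=(T\cap\Lambda_{2N},k)$, where $k$ is uniform in $[3n,4n]$, and let $w+1$ be obtained by increasing $k$. Let $\xi$ be a word with length uniform in $[n,2n]$ and independent uniform letters. Let $y$ be another such word, together with the seed. All these choices are independent. At height $k$ we pad the words to
\[
\bar y=L^{k-\hgt(y)}y,\qquad \bar\xi=\xi R^{k+\hgt(\xi)-3},
\]
which have heights $k$ and $3-k$. Put
\[
v^0(y,\xi)=1_I(\bar y\bar\xi)-\delta,\qquad \theta^0(\xi^\dagger,\eta)=1_T(\bar\xi^{\,\dagger}\bar\eta),
\]
where in the second formula $\xi$ is padded at height $k+3$. Moving the cut does not change the padded word. Also \eqref{eq:mean} and \eqref{eq:free} hold for $v^0$ and $\theta^0$, the latter because $I$ is $T$-independent.

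Fix $\varphi$ and $r$. Condition on $T$, $k$, and $\xi$, and let $u$ be $\xi$ padded at height $k+3$. Put
\[
T'=\{t\in\Lambda:u^\dagger\varphi(t)u\in T\},\qquad I'=\{x\in\Lambda_r:\bar y\varphi(x)u\in I\}.
\]
By \eqref{eq:translate}, $I'$ is $T'$-independent. If $\lambda$ attains $\delta_r(T')$, then $\lambda(I')$ lies in $[0,\delta_r(T')]$ and has mean $\delta$. Hence
\begin{equation}\label{eq:variance}
0\le\operatorname{Var}_y\lambda(I')\le\delta_r(T')-\delta.
\end{equation}
For each $u$ the law of $T'$ is in $\mathcal P$, so the right-hand side has expectation at most $\eps_r$. Thus the gain of $v^0$ is at most $\eps_r$.

The set $T$ is itself $T$-independent. Using it in place of $I$, with $\varphi$ the identity, gives $\delta_r(T')\ge\min_{x\in\Lambda_r}f(x\xi)$, where $f(\xi)$ is the mean of $\theta^0(\cdot,\xi)$. Together with \eqref{eq:variance}, this gives
\begin{equation}\label{eq:f}
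\E\Bigl(\min_{x\in\Lambda_r}f(x\xi)-\delta\Bigr)_+\le\eps_r.
\end{equation}
With probability $1/2+o(1)$ the initial run of $L$s in $\bar\xi^{\,\dagger}\bar\eta$ is shorter than its final run of $R$s, and then the word is in $\Lambda^*$. So $\E f\ge\eps/2-o(1)$.

\emph{The limit.} Take the ultraproduct over $n$, with Loeb measure; see~\cite{ES} for this construction and its Fubini theorem. Increasing $k$ by one, or adding a uniform letter to $\xi$ or $y$, changes the distributions by $o(1)$ in total variation. So these operations become the isomorphisms required in a system.

Let $v$ be the conditional expectation of $v^0$ on the $\sigma$-algebra generated by the measurable functions of $(w,y)$ and those of $(w,\xi)$. Define $\theta$ from $\theta^0$ in the same way. Moving the cut preserves these $\sigma$-algebras, so $v$ and $\theta$ are invariant under it. Equation~\eqref{eq:mean} and the function $f$ are unchanged.

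Consider the integral of the left-hand side of \eqref{eq:free}. Its factors can be replaced by their conditional expectations one at a time. For example, when $\eta$ is fixed, the last two factors are a function of $(w,y)$ and a function of $(w,\xi)$. The integral therefore remains zero. All the factors are non-negative, so \eqref{eq:free} holds. Similarly, testing against functions of $(w,\xi)$ shows that
\[
\int(v^0-v)(y,x\xi)\,v(y,x'\xi)\,dy=0\qquad(x,x'\in\Lambda).
\]
Thus the gain of $v$ is at most that of $v^0$.

Invariance of $\theta$ gives $f(\xi)=\frac12f(L\xi)+\frac12f(R\xi)$. For a uniform letter $s$, the functions $f(s\xi)$ and $f(\xi)$ have the same $L^2$ norm, so they are equal. Now \eqref{eq:f} gives $f\le\delta$. Since $\E f\ge\eps/2$ and $\delta$ is an invariant function of $w$, a set of ergodic components of positive measure has $\delta\ge\tau>0$.

Finally, pass to countably generated $\sigma$-algebras for $w$, $(w,y)$, and $(w,\xi)$ that suffice to make $v,\theta,\delta$ measurable and are closed under the above isomorphisms and under conditional expectation given $w$. Realising these on standard spaces and disintegrating over $w$ gives the system.
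\end{proof}

\section{Bundles and connections}\label{sec:bundles}

In this section and the next we fix a good system. We first show that \eqref{eq:free} forces $v$ to correlate with finite-dimensional unitary data. The method is that of the Furstenberg--Zimmer theory of compact extensions~\cite{Furstenberg,Zimmer}, together with a version of Hopf's argument for the geodesic flow.

From now on $a$ denotes a left-infinite word (a \emph{left ray}), and $b,c$ denote \emph{right rays}. Rays carry the uniform product measure. Removing first letters one at a time from $\xi\in X_w$ produces a uniform right ray. Let $E(w,b)$ be the complex $L^2$ space of the fibre of $X_w$ over $b$. Define $E'(w,a)$ from $Y_w$ in the same way. There are unitary identifications
\[
E(w,sb)=E(w+\hgt(s),b),\qquad E'(w,a)=E'(w+\hgt(s),as).
\]
Any measurable field of separable Hilbert spaces with identifications of the first kind is a \emph{right bundle}, and one with identifications of the second kind is a \emph{left bundle}. We use the identifications without comment. A right bundle $W$ gives a left bundle $W^\dagger(w,b^\dagger)=W(w+3,b)$.

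A \emph{link} between two bundles, of either kind, is a measurable field of operators $F(w,a,b)$ between their fibres, with bounded Hilbert--Schmidt norm, that is fixed by the shift
\[
(\mathcal SF)(w,a,sb)=F(w+\hgt(s),as,b).
\]
Note that $\mathcal S$ is unitary on square-integrable fields. The kernels $v$ and $\theta$ define links $V\colon E\to E'$ and $\Theta\colon E\to E^\dagger$. A bundle is \emph{irreducible} if it has finite positive rank and no proper non-zero subbundle.

\begin{lemma}\label{lem:links}\leavevmode
\begin{enumerate}
\item[(a)] A link between right bundles does not depend on $a$, and a link between left bundles does not depend on $b$. An $\mathcal S$-invariant function is constant.
\item[(b)] A link from an irreducible bundle to itself is a constant scalar. A link between irreducible bundles is zero or a constant multiple of a unitary link.
\item[(c)] Take a maximal orthogonal family of irreducible subbundles of a bundle. It is countable, and every link out of the bundle vanishes on the orthogonal complement of its sum.
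\end{enumerate}
\end{lemma}

\begin{proof}
For two right bundles, let $\mathcal H_j$ be the space of square-integrable fields that depend on $a$ only through its last $j$ letters. Then $\mathcal S\mathcal H_{j+1}=\mathcal H_j$, so a link has the same distance from every $\mathcal H_j$. Their union is dense, so the link is in $\mathcal H_0$. Left bundles are symmetric. An invariant function therefore depends only on $w$, and is constant by ergodicity. This proves (a).

It follows that a self-adjoint link from a bundle to itself has constant eigenvalues, and that its eigenspaces are subbundles. This gives the first part of (b), and the second follows by considering $F^*F$ and $FF^*$. In (c), countability follows from separability. If the restriction $F$ of a link to the complement were non-zero, then the top eigenspace of $F^*F$ would have finite rank and would contain a further irreducible subbundle.
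\end{proof}

\begin{definition}[connection]
A \emph{connection} is a unitary link $B\colon W\to W^\dagger$, where $W$ is an irreducible right bundle. Its \emph{holonomy} is the unitary operator on $W^\dagger(w,a)$ given by
\[
\omega(w,a,b,c)=B(w,a,Lb)\,B(w-2,b^\dagger,Lc)\,B(w,a,Rc)^{-1}.
\]
\end{definition}

We write $\Tr$ for the trace and $\tr$ for the trace divided by the dimension.

\begin{proposition}\label{prop:connections}
There are finitely many connections $B_i\colon W_i\to W_i^\dagger$, with holonomies $\omega_i$, and constants $\kappa_i\in\mathbb C$ such that
\begin{equation}\label{eq:positive}
\re\sum_i\kappa_i\tr\omega_i(w,a,b,c)\ge1\quad\text{almost everywhere.}
\end{equation}
For each $i$ there are links $\Pi_i\colon E'\to W_i^\dagger$ and $K_i\colon E\to W_i$ such that $\Pi_iV=B_iK_i$, the operator norm of $\Pi_i$ is at most $1$, and $K_iK_i^*$ is a positive scalar.
\end{proposition}

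\begin{proof}
The mean of $\theta$ given $w$ and the two rays is an invariant function, so it equals $\tau$. The mean of $v(y,\cdot)$ over the fibre above $a$ is a link from the trivial right bundle to $E$. So it does not depend on $a$, and vanishes by \eqref{eq:mean}. Expanding \eqref{eq:free} and integrating over the fibres above $a,b,c$ therefore gives
\[
\Tr\bigl[V(w,a,Lb)\,\Theta(w-2,b^\dagger,Lc)\,V(w,a,Rc)^*\bigr]=-\delta^2\tau.
\]
Take families for $E$ and $E'$ as in Lemma~\ref{lem:links}(c), and expand $V$ and $\Theta$ into blocks. Hilbert--Schmidt norms of links are constant, so the expansions converge uniformly. Hence finitely many terms of the trace have a sum whose real part is at most $-\delta^2\tau/2$ almost everywhere.

Each non-zero term is a constant multiple of
\[
\Tr\bigl[A(w,a,Lb)\,\tilde B(w-2,b^\dagger,Lc)\,\tilde A(w,a,Rc)^{-1}\bigr],
\]
where $A\colon W\to W'$, $\tilde A\colon\tilde W\to W'$, and $\tilde B\colon\tilde W\to W^\dagger$ are unitary links between irreducible bundles. The link $J=A^{-1}\tilde A$ does not depend on the left ray. Put $B=\tilde BJ^{-1}$. The link $D=AB^{-1}$ does not depend on the right ray. So $J$ and $D$ cancel from the trace, which equals $\Tr\omega$ for the connection $B$. Rescaling gives \eqref{eq:positive}.

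Let $\Pi$ be the projection onto $W'$ followed by $D^{-1}$, and let $K=B^{-1}\Pi V$. This link is non-zero, so $KK^*$ is a positive scalar by Lemma~\ref{lem:links}(b).
\end{proof}

Reversing a path inverts a connection, in the following sense. The product
\[
\gamma=B(w+3,c^\dagger,b)\,B(w,b^\dagger,c)\colon W(w,c)\to W(w+6,c)
\]
is a link between right bundles, so it does not depend on $b$. Bracketing a product of three such factors in two ways gives $B(w+6,b^\dagger,c)\gamma(w,c)=\gamma(w+3,b)B(w,b^\dagger,c)$. For fixed $w$, we may thus use $\gamma$ to identify the spaces $W(w+h,c)$ whose indices $h\in\Z$ agree modulo $6$. Then $B(w+h,\cdot,\cdot)$ has period $6$ in $h$, and
\begin{equation}\label{eq:reverse}
B(w+h,b^\dagger,c)^{-1}=B(w+h+3,c^\dagger,b).
\end{equation}

\section{Locality}\label{sec:local}

A connection is only measurable, so it could behave arbitrarily on words with long repeated factors, and these are the words that we will need. We get around this by using that \eqref{eq:positive} holds \emph{pointwise}. An irregularity on a long word multiplies the holonomy of tripods centred inside that word. Such effects can be compounded until the connection no longer contributes to \eqref{eq:positive}.

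Random words in this section depend on a parameter $n\to\infty$ and have deterministic lengths. A random word $x$ is \emph{generic} if it takes each value with probability $O(2^{-|x|})$. A \emph{chain} is a tuple $(z_1,\dots,z_k)$ of random words, called \emph{blocks}, whose lengths tend to infinity and for which each $z_jz_{j+1}$ is generic. Non-consecutive blocks may depend on one another in any way.

The point $w$ and the rays $a,a',a'',b,b',c$ are random, and independent of each other and of the words. In particular, $w+\hgt(x)$ has the same law as $w$ and is also independent of the words and rays. We write $\approx$ when a difference tends to zero in probability. For a connection $B$, a word $x$, and a right ray $\beta$, put
\[
G(x;\beta)=G_{a,a'}(x;\beta)=B(w,a,x\beta)\,B(w',a',\beta)^{-1},\qquad w'=w+\hgt(x).
\]
We say that $B$ \emph{splits} at $(x,y,z)$ if $G(x;yzb)\approx G(x;yb')$, or equivalently
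\begin{equation}\label{eq:split}
B(w,a,xyb')^{-1}B(w,a,xyzb)\approx B(w',a',yb')^{-1}B(w',a',yzb).
\end{equation}

\begin{lemma}\label{lem:generic}
If $xyz$ is generic and $|y|\to\infty$, then every connection splits at $(x,y,z)$.
\end{lemma}

\begin{proof}
Move the cut to the middle of $y$ in all four operators. In measurable orthonormal bases, $B$ is a matrix-valued function. It can be approximated in $L^1$ by a function of $w$ and boundedly many letters on each side of the cut. For large $n$ the four arguments agree in these coordinates, and the law of each has bounded density. So the four matrices are asymptotically equal.
\end{proof}

\begin{definition}[local]
A connection is \emph{$k$-local} if it splits at $(z_1\cdots z_{j-2},z_{j-1},z_j)$ for every chain $(z_1,\dots,z_j)$ with $2\le j\le k$. It is \emph{local} if it is $k$-local for all $k$.
\end{definition}

\begin{proposition}\label{prop:local}
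Inequality \eqref{eq:positive} remains true when the sum is restricted to the local connections.
\end{proposition}

\begin{proof}
Let $\mathcal L_k$ be the set of $i$ for which $B_i$ is $k$-local. These finite sets decrease, and $\mathcal L_2$ contains every index by Lemma~\ref{lem:generic}. It suffices to show that if the inequality holds for $\mathcal L_k$, then it holds for $\mathcal L_{k+1}$.

Let $\mathcal Z$ be the closed convex hull of the essential range of $(\tr\omega_i)_{i\in\mathcal L_k}$. A \emph{multiplier} is a vector $\mu$ in the closed unit polydisc with $\mu\mathcal Z\subset\mathcal Z$, where multiplication is coordinatewise. The multipliers form a compact convex semigroup containing the all-ones vector.

Take a chain $(z_1,\dots,z_{k+1})$ and put $x=z_1\cdots z_{k-1}$, $y=z_k$, and $z=z_{k+1}$. Let $\Delta_i=G_i(x;yzb)G_i(x;yb')^{-1}$. This is unitary, so $B_i$ splits at $(x,y,z)$ exactly when $\E\tr\Delta_i\to1$.

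\begin{claim}
Every limit point of $(\E\tr\Delta_i)_{i\in\mathcal L_k}$ is a multiplier.
\end{claim}

\begin{proof}
We omit the index $i\in\mathcal L_k$. For $|y|/2\le p<|y|$, let $y_p$ be the prefix of $y$ of length $p$. We first show that, uniformly in $p$,
\begin{equation}\label{eq:prefix}
G(x;y_pRc)\approx G(x;yb').
\end{equation}
Take any sequence $p=p(n)$ and write $x=x_0z_{k-1}$. Then
\[
G_{a,a'}(x;\beta)=G_{a,a''}(x_0;z_{k-1}\beta)\,G_{a'',a'}(z_{k-1};\beta),
\]
where the last factor is based at $w+\hgt(x_0)$. Compare $\beta=y_pc$ with $\beta=yb'$. Apply $k$-locality to the chains $(z_1,\dots,z_{k-1},y_p)$ and $(z_1,\dots,z_{k-1},y)$. It shows that in both cases the first factor is asymptotic to $G_{a,a''}(x_0;z_{k-1}b)$. The second factors are asymptotic to each other by Lemma~\ref{lem:generic}, since $z_{k-1}y$ is generic. Conditioning $c$ to start with $R$ gives \eqref{eq:prefix}.

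Now attach a third leg at position $p$. When the next letter is $L$, write $yz=y_pLz'$ and $w_p=w+\hgt(xy_p)$, and put
\[
\omega_p=\omega(w_p,axy_p,z'b,c),\qquad \omega'_p=\omega(w_p,a'y_p,z'b,c).
\]
These two holonomies have the same middle factor, so
\begin{equation}\label{eq:compare}
\omega_p=G(x;yzb)\,\omega'_p\,G(x;y_pRc)^{-1}.
\end{equation}
Let $f(w,a,b,c)$ be a bounded probability density and let $\zeta=\int f\tr\omega$, regarded as a vector indexed by $\mathcal L_k$. Such vectors are dense in $\mathcal Z$. Give position $p$ the weight $f_p=2f(w_p,a'y_p,z'b,c)$ if the next letter is $L$, and weight zero otherwise.

The law of $(w',a',yzb)$ has bounded density, because $yz$ is generic. The operators $\int f_p\omega'_p\,dc$ are the values at this point of successive shifts of one bounded field on $W^\dagger$. The invariant fields are scalar by Lemma~\ref{lem:links}. So the mean ergodic theorem gives
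\[
\operatorname*{avg}_p\int f_p\,\omega'_p\,dc\approx\zeta\cdot\mathrm{Id},\qquad \operatorname*{avg}_p\int f_p\,dc\approx1.
\]
By \eqref{eq:prefix} and \eqref{eq:compare}, it follows that
\[
\E\operatorname*{avg}_pf_p\tr\omega_p=\zeta\,\E\tr\Delta+o(1),\qquad\E\operatorname*{avg}_pf_p=1+o(1).
\]
For each fixed value of the finite words, the argument of $\omega_p$ has an absolutely continuous law. Hence the vector $\tr\omega_p$ lies in $\mathcal Z$ almost surely. By convexity, $\zeta\mu\in\mathcal Z$ for every limit point $\mu$ of $\E\tr\Delta$.
\end{proof}

For each $i\in\mathcal L_k\setminus\mathcal L_{k+1}$, the claim gives a multiplier $\mu$ that has $\mu_i\ne1$ and equals $1$ on $\mathcal L_{k+1}$. Average these multipliers together with the all-ones vector. The result equals $1$ on $\mathcal L_{k+1}$ and has modulus less than $1$ elsewhere. Its powers converge to the indicator of $\mathcal L_{k+1}$, which is therefore a multiplier. The inequality for $\mathcal L_k$ holds throughout $\mathcal Z$, so this proves the inequality for $\mathcal L_{k+1}$.
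\end{proof}

\begin{observation}\label{obs:split}
Suppose $B$ is local and $x,y,z$ are obtained by dividing a chain into three consecutive groups of blocks, the last two non-empty. Then $B$ splits at $(x,y,z)$.
\end{observation}

\begin{proof}
If $z$ is one block, then both sides of \eqref{eq:split} are asymptotic to the corresponding expression formed from $a''$, the last block of $y$, and $z$. In general, add the blocks of $z$ one at a time, using independent intermediate right rays, and multiply the resulting relations.
\end{proof}

We can now replace the local connections by finite-dimensional representations.

\begin{definition}[model]
A \emph{model} is a non-zero finite-dimensional Hilbert space $H=\bigoplus_{h\in\Z/6\Z}H_h$ with unitary operators $P,Q$ such that $P^2=1$, $PH_h=H_{h+3}$, and $QH_h=H_{h+2}$. Put $U(L)=PQ$ and $U(R)=PQ^{-1}$, and extend $U$ multiplicatively to words.
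\end{definition}

Note that $U(x)$ maps $H_{h+\hgt(x)}$ to $H_h$ and that $U(x^\dagger)=PU(x)^{-1}P$.

\begin{proposition}\label{prop:model}
There are random morphisms $\psi_n$, whose law does not depend on the system, with the following property. For each local $B_i$ there are random models $(P_{i,n},Q_{i,n})$ with $H_3=W_i(w+3,b)$, and random unitary maps $\alpha_{i,n}\colon H_0\to W_i^\dagger(w,a)$, such that
\[
B_i(w,a,\psi_n(x)b)\approx\alpha_{i,n}U_{i,n}(x)|_{H_3}\qquad\text{for every }x\in\Lambda.
\]
Moreover, $\re\sum_{i\text{ local}}\kappa_i\tr Q_{i,n}^3\ge1$ almost surely.
\end{proposition}

\begin{proof}
For $h=0,1,2$ let $e_h=p_hq_hp_h^\dagger q_h^\dagger$, where the six words $p_h,q_h$ are independent and uniform of length $n$. Extend by $e_{h+3}=e_h^\dagger$ and let $\psi_n$ be the associated substitution. It is a morphism by Observation~\ref{obs:subst}. For a fixed word $x$, divide each $e_h$ in $\psi_n(x)$ into its four factors, and attach each letter of $x$ to the following factor. Consecutive factors are independent, so this is a chain.

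Take independent right rays $b_h$ for $h\in\Z/6\Z$, with $b_3=b$, and put $\beta_h=e_hb_h$. For a local connection $B$, let $H_h=W(w+h,b_h)=W(w+h,\beta_h)$ and define
\[
P|_{H_h}=B(w+h,\beta_{h+3}^\dagger,\beta_h),\qquad Q|_{H_{h+1}}=B(w+h,\beta_{h+3}^\dagger,L\beta_{h+1}).
\]
By \eqref{eq:reverse}, we have $P^2=1$ and $Q^{-1}|_{H_{h-1}}=B(w+h,\beta_{h+3}^\dagger,R\beta_{h-1})$. Hence
\[
Q^3|_{H_{h+3}}=\omega(w+h,\beta_{h+3}^\dagger,\beta_{h+1},\beta_{h-1}).
\]
This argument of $\omega$ has an absolutely continuous law. Applying Proposition~\ref{prop:local} and averaging over $h$ gives the trace inequality.

Let $\alpha=B(w,a,e_0b_0)$. We show by induction that $B(w,a,\psi_n(x)b_h)\approx\alpha U(x)|_{H_h}$ for every word $x$, where $h=\hgt(x)$. The empty word is immediate. Appending a letter $s$ to $x$ appends $se_{h'}$ to $\psi_n(x)$, where $h'=h+\hgt(s)$. Apply Observation~\ref{obs:split} with $y=e_h$ and $z=se_{h'}$, using the independent rays $a,b_{h+3}^\dagger,b_{h'},b_h$ in the roles of $a,a',b,b'$. Since $b_{h+3}^\dagger e_h=\beta_{h+3}^\dagger$, the right-hand side of \eqref{eq:split} is exactly $U(s)|_{H_{h'}}$.
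\end{proof}

\section{Almost laws}\label{sec:laws}

We next look for morphisms $\varphi_p$ that make $U(\varphi_p(x))$ nearly independent of $x$ on a subspace. The words involved are related to Thom's almost laws for unitary groups~\cite{Thom}, but we cannot use inverses. Instead we cancel a first-order error by adding up conjugates of it. This device comes from inverse-free gate synthesis~\cite{BG}, and a closely related iteration is used to construct positive almost laws in~\cite{Positive}.

The \emph{coherence} of a finite family of unitary maps $M_x$ between the same two spaces is
\[
\coh(M_x)_x=\max_{|f|=|f'|=1}\Bigl(1-\sum_x|M_x^*f-f'|\Bigr)_+^2.
\]
It is continuous, and is unchanged if all the maps are composed with a common unitary map. For a word $p$ of height $-1$, let $g_{p,r}(P,Q)$ be the coherence of the maps $U(\varphi_p(x))\colon H_3\to H_0$ with $x\in\Lambda_r$.

\begin{lemma}\label{lem:laws}
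There is a countable family of sequences $(p_k)$ of words of height $-1$ with the following property. For every model with $\tr Q^3\ne0$, some sequence in the family has $g_{p_k,r}(P,Q)\to1$ for all $r$.
\end{lemma}

\begin{proof}
Given non-empty words $x_1,\dots,x_m$, let $y_0$ be empty and put
\[
z_k=x_1y_kx_2y_k\cdots y_kx_m,\qquad y_{k+1}=y_kz_k.
\]
The non-empty word $z_kz_k^\dagger$ has height zero. Let $p_kL$ be its first cyclic rotation ending in $L$. These sequences $(p_k)$ form the family.

Fix a model with $\tr Q^3\ne0$. The closure $\mathcal G$ of the semigroup of all $U(x)$ is a compact group. It is normalised by $P$ and contains $PQ$ and $Q^2=U(R)^{-1}U(L)$. So $Q^3\in P\mathcal G$ permutes the $\mathcal G$-isotypic components of $H$. As its trace is non-zero, it fixes one of them, say $H^\circ$. This space is invariant under $P$ and $Q$, and for now we restrict to it.

Let $\bar{\mathcal G}$ be the image of $\mathcal G$ in the projective unitary group of $H^\circ$. Since $H^\circ$ is isotypic, the centre of $\mathcal G|_{H^\circ}$ consists of scalars. By complete reducibility, the adjoint representation of $\bar{\mathcal G}$ therefore has no non-zero fixed vector. Its Haar average is zero, so some finite convex combination of the operators $\Ad(g)$ vanishes. Simultaneous Dirichlet approximation of the coefficients gives $g_0,\dots,g_{m-1}\in\bar{\mathcal G}$, possibly with repetitions, such that
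\[
\Bigl\|\sum_j\Ad(g_j)\Bigr\|<\tfrac12
\]
for an invariant inner product. Multiplying on the left, we may assume that $g_0=1$.

Put $g_m=1$ and $t_j=g_{j-1}^{-1}g_j$. The map
\[
A\mapsto At_1At_2\cdots At_m=\prod_{j=0}^{m-1}g_jAg_j^{-1}
\]
fixes the identity of $\bar{\mathcal G}$, and its derivative there has norm less than $1/2$. In exponential coordinates it is a contraction of a small closed ball about the identity into its interior. This remains true if each $t_j$ is replaced by a sufficiently close $U(x_j)$, with $x_j$ non-empty. For these words, $U(y_k)$ converges in $\bar{\mathcal G}$, and so $U(z_k)\to1$ in $\bar{\mathcal G}$.

Thus $U(z_k)$ is within $o(1)$ of a scalar on $H^\circ$, and $U(z_k^\dagger)=PU(z_k)^{-1}P$ is within $o(1)$ of the inverse scalar. So $U(z_kz_k^\dagger)\to1$. It follows that $U(p_k)\to U(L)^{-1}$ and $U(p_k^\dagger)\to U(R)^{-1}$. Checking the four pairs of letters $s,s'$ gives
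\[
U(p_ksp_k^\dagger s')\to Q^{\hgt(ss')}.
\]
If $x\in\Lambda$, then $\varphi_{p_k}(x)R$ is a product of such words, and $\hgt(xR)=2$. Hence $U(\varphi_{p_k}(x))\to Q^2U(R)^{-1}$ on $H^\circ$, for every $x\in\Lambda$.

Since $H^\circ$ is invariant under $U(L)$, it contains a vector $f^\circ$ whose $H_0$-component $f$ is a unit vector. Now $U(\varphi_{p_k}(x))^*f$ is the $H_3$-component of $U(\varphi_{p_k}(x))^*f^\circ$. It therefore converges to a unit vector that does not depend on $x$, as required.
\end{proof}

We will need to treat many models at once. Let $\mathcal K_D$ be the compact space of models on $(\mathbb C^d)^6$ with $d\le D$ and $|\tr Q^3|\ge1/D$.

\begin{lemma}\label{lem:minimax}
Let $D\ge1$, $C>0$, and $\eps_r\to0$. There is a finitely supported probability measure $\pi$ on pairs $(p,r)$ such that
\[
\min_{\mathcal K_D}\sum_{p,r}\pi(p,r)\,g_{p,r}>C\sum_{p,r}\pi(p,r)\,\eps_r.
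\]
\end{lemma}

\begin{proof}
Otherwise the convex hull of the functions $g_{p,r}-C\eps_r$ misses the open cone of strictly positive continuous functions on $\mathcal K_D$. The Hahn--Banach theorem then gives a probability measure $\mu$ on $\mathcal K_D$ with $\int g_{p,r}\,d\mu\le C\eps_r$ for all $p$ and $r$. One of the sequences in Lemma~\ref{lem:laws} works on a Borel set of measure $\mu_0>0$. Fatou's lemma gives $\mu_0\le C\eps_r$ for every $r$, a contradiction.
\end{proof}

\section{The density of tripod-free sets}\label{sec:proof}

It remains to convert coherence into gain.

\begin{lemma}\label{lem:gain}
For every good system there is an integer $D$ such that, for every finitely supported probability measure $\pi$ on pairs $(p,r)$,
\begin{equation}\label{eq:gain}
\liminf_{n\to\infty}\sum_{p,r}\pi(p,r)\,\E\,\Gamma(\psi_n\circ\varphi_p,r)\ge\frac1D\min_{\mathcal K_D}\sum_{p,r}\pi(p,r)\,g_{p,r}.
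\end{equation}
\end{lemma}

\begin{proof}
In the notation of Proposition~\ref{prop:connections}, choose $D\ge\sum_i|\kappa_i|$ so that every $W_i$ has rank at most $D$ and every $K_iK_i^*$ is at least $1/D$.

Fix a morphism $\varphi$ and values of $w,a,b,i$. Write $M_x=B_i(w,a,\varphi(x)b)$ for $x\in\Lambda_r$. By Lemma~\ref{lem:links}(a),
\[
\Pi_i(w,a)\,V(w,a,\varphi(x)b)=M_xK_i(w+3,b).
\]
Let $u(\xi)\in W_i(w+3,b)$ be the integral kernel of $K_i(w+3,b)$. Then $\Pi_i$ sends $v(\cdot,\varphi(x)\xi)$ to $M_xu(\xi)$. For unit vectors $f,f'$ and any probability measure $\lambda$ on $\Lambda_r$, we get
\[
\Bigl\|\sum_x\lambda(x)v(\cdot,\varphi(x)\xi)\Bigr\|_{E'(w,a)}\ge|\langle u(\xi),f'\rangle|-\sum_x|\langle u(\xi),M_x^*f-f'\rangle|.
\]
The right-hand side does not involve $\lambda$. For any vector $e$, the function $\langle u(\xi),e\rangle$ has squared $L^2$ norm $K_iK_i^*|e|^2$ on the fibre over $b$. By the triangle inequality, the minimum over $\lambda$ of the left-hand side has mean square at least $D^{-1}\coh(M_x)_x$ on that fibre.

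Allowing $\lambda$ to depend on $a$ can only decrease the gain. Therefore
\[
\Gamma(\varphi,r)\ge\frac1D\,\E_{w,a,b}\max_i\coh\bigl(B_i(w,a,\varphi(x)b)\bigr)_{x\in\Lambda_r}.
\]
Taking $\varphi=\psi_n\circ\varphi_p$ and using Proposition~\ref{prop:model} gives
\[
\E\,\Gamma(\psi_n\circ\varphi_p,r)\ge\frac1D\,\E\max_{i\text{ local}}g_{p,r}(P_{i,n},Q_{i,n})-o(1).
\]
By the trace inequality in that proposition, almost surely one of these models is isomorphic to a member of $\mathcal K_D$. The choice of this model does not depend on $(p,r)$, so averaging with respect to $\pi$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tripod}]
Suppose the theorem is false, and take the system and the numbers $\eps_r$ from Proposition~\ref{prop:limit}. For some $D$, the ergodic components that satisfy Lemma~\ref{lem:gain} with this $D$ have outer measure $\beta>0$. Take $\pi$ from Lemma~\ref{lem:minimax} with $C=D/\beta$. The components satisfying \eqref{eq:gain} for this $\pi$ form a measurable set of measure at least $\beta$. Integrating over components and applying Fatou's lemma gives
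\[
\sum_{p,r}\pi(p,r)\eps_r\ge\frac\beta D\min_{\mathcal K_D}\sum_{p,r}\pi(p,r)g_{p,r}>\sum_{p,r}\pi(p,r)\eps_r,
\]
a contradiction.
\end{proof}

By Lemma~\ref{lem:embed}, this also completes the proof of Theorem~\ref{thm:main}.

\section{Longer products and linear groups}\label{sec:apps}

We now deduce the remaining results.

\begin{proof}[Proof of Theorem~\ref{thm:k}]
For (a), let the depth of $x\in S$ be the largest $j$ for which there are $g_1,\dots,g_j\in S$ with $xg_1\cdots g_i\in S$ for all $i\le j$. Depths lie between $0$ and $k-2$. If $x,g,xg\in S$, then $x$ has greater depth than $xg$. So $S$ is a union of $k-1$ product-free sets.

For (b), let $S$ be the set of $g$ such that $x$ and $xg$ have different colours for every $x$. The elements of $S$ of any one colour form a product-free set, so $\nu(S)\le k\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tits}]
Tits~\cite{Tits} proved that a finitely generated linear group is virtually solvable or contains $F_2$. In the second case $\pf(G)=0$ by Theorem~\ref{thm:main}.

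In the first case we follow~\cite[Appendix~A]{Stonestrom}. If $N$ is a normal subgroup of $G$, then any measure puts at least half its weight inside $N$ or at least half outside. Product-free sets lift from quotients, so $\pf(G)\ge\frac12\min\{\pf(N),\pf(G/N)\}$. Abelian groups and finite groups have $\pf>0$, and hence so do virtually solvable groups.
\end{proof}

To remove the weights in $\SL_3(\Z)$, we replace each point of the support by many affine maps with the same linear part. We use a theorem of Sat\^o~\cite{Sato}: the group $\SL_2(\R)\ltimes\R^2$ has a non-abelian free subgroup in which the stabiliser of every point of the plane is abelian.

\begin{proof}[Proof of Theorem~\ref{thm:sl3}]
By Theorem~\ref{thm:tripod} and Lemma~\ref{lem:embed}, there is a probability measure $\nu$ on $F_2\setminus\{1\}$ that gives product-free sets measure at most $\eps/6$ and whose finite support $\Sigma$ consists of pairwise non-commuting elements.

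We first find a homomorphism $F_2\to\SL_2(\Z)\ltimes\Z^2$, with linear part $g\mapsto M_g$, such that
\begin{itemize}
\item the matrices $M_g$ for $g\in\Sigma$ are distinct and none has trace $2$,
\item no two elements of $\Sigma$ have a common fixed point in the plane.
\end{itemize}
The homomorphisms into $\SL_2(\R)\ltimes\R^2$ form an irreducible variety in which the integer points are Zariski dense. So it suffices that each condition holds on a non-empty Zariski open set. For the first, use a Schottky group. For the second, take distinct $g,g'\in\Sigma$ and use Sat\^o's embedding. The linear part of $\langle g,g'\rangle$ is not solvable, so some element $k$ of this group has trace different from $2$. Some conjugate $k'$ of $k$ in $\langle g,g'\rangle$ does not commute with $k$. Then $k$ and $k'$ have unique fixed points, and these are different. This is an open condition, and it prevents $g$ and $g'$ from having a common fixed point.

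The cocycles $c\colon F_2\to\R^2$, which satisfy $c(gg')=c(g)+M_gc(g')$, form a space $\R^4$, and the integral ones form $\Z^4$. For $g\in\Sigma$, the evaluation map $\ell_g(c)=c(g)$ is integral. It is onto $\R^2$ because $1-M_g$ is invertible. Moving the origin to the fixed point of $g$ gives a cocycle that vanishes at $g$ and at no other element of $\Sigma$. This cocycle is rational, so it has a non-zero integral multiple $n_g$.

For distinct large primes $p_g$, let
\[
\mathcal N=\Z^4+\sum_{g\in\Sigma}\Z\,n_g/p_g,\qquad N=\prod_{g\in\Sigma}p_g.
\]
Then $\ell_g(\Z^4)$ has index $N/p_g$ in $\ell_g(\mathcal N)$. Let $\mathcal B_t$ be the ball of radius $t$ about the origin in $\R^4$, and put $A_g=\ell_g(\mathcal N)\cap\ell_g(\mathcal B_{t/2})$. As $t\to\infty$ we have $|A_g|\sim C_gt^2N/p_g$, where $C_g>0$ does not depend on the primes. By the prime number theorem, we may choose the primes so that, for large $t$,
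\[
|A_g|\le2\nu(g)\sum_{g'\in\Sigma}|A_{g'}|\qquad\text{for all }g\in\Sigma.
\]
Define
\[
A=\{(M_g,Nz):g\in\Sigma,\ z\in A_g\}\subset\SL_2(\Z)\ltimes\Z^2\le\SL_3(\Z).
\]
This set omits the identity and has size $\sum_g|A_g|$.

Let $c$ be uniform in $\mathcal N\cap\mathcal B_t$. The fibre of $\ell_g$ over a point of $A_g$ meets $\mathcal B_t$ in a disc of radius at least $\sqrt3\,t/2$. Counting lattice points shows that $c(g)$ takes each value in $A_g$ with probability at least $(3/8-o(1))/|A_g|$, which exceeds $1/(3|A_g|)$ for large $t$.

Let $S\subset A$ be product-free, and let $S_g$ consist of its elements with linear part $M_g$. The preimage of $S$ under the homomorphism $g\mapsto(M_g,Nc(g))$ is product-free. Taking the expectation of its measure gives
\[
\frac\eps6\ge\sum_{g\in\Sigma}\nu(g)\frac{|S_g|}{3|A_g|}\ge\frac{|S|}{6|A|}.\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}

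The proof of Theorem~\ref{thm:sl3} uses a normal abelian subgroup to turn weights into multiplicities. The free group has no such subgroup, and its unweighted problem remains open.

\begin{question}
Is there a constant $c>0$ such that every finite set $A\subset F_2\setminus\{1\}$ has a product-free subset of size at least $c|A|$?
\end{question}

The proof of Theorem~\ref{thm:tits} applies to every class of groups satisfying the Tits alternative, including hyperbolic groups. It may be that no hypothesis is needed.

\begin{question}
Is every group with $\pf(G)>0$ virtually solvable?
\end{question}

Lastly, our use of compactness hides the rate of decay. Even an explicit sequence of measures proving Theorem~\ref{thm:main} would be of interest.

\begin{question}
How long a product-free subsequence must every sequence of $n$ non-identity elements of $F_2$ contain?
\end{question}

\end{document}
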